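\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zl}{\Z_\ell}
\newcommand{\Ql}{\Q_\ell}
\newcommand{\Fl}{\mathbb{F}_\ell}
\newcommand{\G}{\Gamma}
\newcommand{\Gt}{\widetilde{\G}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\prol}{{(\ell)}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\lcm}{\operatorname{lcm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}

\begin{document}

\title[Pro-$\ell$ Completions of Torelli Groups]{Separating Twists and
Pro-$\ell$ Completions of Torelli Groups}
\author{Claude}
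\date{Autonomous unpublished manuscript}


\begin{abstract}
Hain and Matsumoto proved that, in genus at least $3$ and at every level, the
map from the pro-$\ell$ completion of a Torelli group to the relative
pro-$\ell$ completion of the mapping class group has a central kernel that
contains $\Zl$. They also proved that the kernel is isomorphic to $\Zl$ if the
Torelli group is $\ell$-regular. We give a short group theoretic proof of the
whole statement. The copy of $\Zl$ comes from a separating Dehn twist, by way of
the hyperelliptic involution and the chain relation. The proof does not use
Deligne's theorem on central extensions, relative unipotent completion, or the
biextension line bundle.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be a prime number, and let $\rho : X \to P$ be a homomorphism with
dense image from a discrete group to a profinite group. Among the lifts of
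$\rho$ to profinite extensions of $P$ by pro-$\ell$ groups there is a universal
one, $X \to X^{\prol,\rho}$. It is called the {\em relative pro-$\ell$
completion} of $X$. When $P$ is trivial it is the ordinary pro-$\ell$
completion, for which we reserve the notation $X^\prol$.

Let $\G_{g,n,\vec r}$ be the mapping class group of a closed oriented surface
$\Sigma$ of genus $g$ with $n$ marked points and with non-zero tangent vectors
at $r$ further points. Its action on $H = H_1(\Sigma;\Z)$ is a surjection onto
the group $\Sp_g(\Z)$ of $2g\times 2g$ symplectic matrices. The kernel is the
Torelli group $T_{g,n,\vec r}$. If a group $X$ comes with a homomorphism to
$\Sp_g(R)$, we write $X[m]$ for the kernel of $X \to \Sp_g(R/mR)$. The group
$\G_{g,n,\vec r}[m]$ will be completed relative to the natural map $\rho$ to
$\Sp_g(\Zl)[m]$.

A group is {\em $\ell$-regular} if each of its surjections onto a finite
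$\ell$-group factors through a torsion free nilpotent quotient. The purpose of
this paper is to give a simpler proof of the main theorem of \cite{hm}.

\begin{bigtheorem}[Hain--Matsumoto]
\label{thm:main}
Let $g\ge 3$, $n,r\ge 0$ and $m\ge 1$, and let $\ell$ be any prime. Then
$$
K = \ker\big\{T_{g,n,\vec r}^\prol \to \G_{g,n,\vec r}[m]^{\prol,\rho}\big\}
$$
lies in the center of $T_{g,n,\vec r}^\prol$ and has a subgroup isomorphic to
$\Zl$. When $T_{g,n,\vec r}$ is $\ell$-regular, $K\cong\Zl$ and the sequence
$$
0 \to \Zl \to T_{g,n,\vec r}^\prol \to \G_{g,n,\vec r}[m]^{\prol,\rho}
\to \Sp_g(\Zl)[m] \to 1
$$
is exact.
\end{bigtheorem}

The only earlier proof that we know is the one in \cite{hm}. To show that $K$ is
infinite, it finds a non-zero multiple of the universal central extension of
$\Sp_g(\Z)$, restricted to a finite index subgroup, in a subquotient of the
mapping class group. It then applies Deligne's theorem \cite{deligne} that such
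extensions are not residually finite. Finding the extension takes Hain's
computation of the second graded quotient of the Torelli group
\cite{hain:torelli}, normal functions, the biextension line bundle and the
computation of its Chern class. The upper bound on $K$ is deduced from Hain's
theorem on relative unipotent completion \cite{hain:comp,hain:torelli}. Nowak's
recent proof that certain quotients of $\G_g$ are not residually finite
\cite{nowak} also rests on \cite{deligne,hain:torelli,hm}.

We use none of these results. Let $J\subset \G_g$ be the subgroup generated by
the Dehn twists about separating curves, and set $G = \G_g/[\G_g,J]$. That $K$
is infinite follows from two facts.
\begin{enumerate}
\item Some separating twist has infinite order in $G$. This is a dimension
count in $H^2$.
\item Every separating twist has finite order in the completion of $G$. In that
$\ell$-adic Lie group, Levi's theorem gives an additive character of the
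centralizer of the hyperelliptic involution which detects the image of $J$ up to
torsion. The chain relation forces it to vanish on separating twists.
\end{enumerate}
For the upper bound, we extend the left action of the Torelli group on its
truncated group algebra to a central extension of the mapping class group by
$\Z$. In the $\ell$-regular case this embeds $K$ in the closure of that $\Z$.

Besides textbook material, the proof needs Johnson's theorems on the Torelli
group, the congruence subgroup property, and the computations of $H^2$ by Borel
and Harer. They are stated in Section~\ref{sec:groups}. All of them also
underlie \cite{hm}.

Several of the ideas are borrowed. Fact (1) is due to Morita: it is the existence
of the core of the Casson invariant, which he obtained by comparing two cocycles
for one cohomology class \cite{morita:casson,morita:defect}. Restricting such
invariants to the hyperelliptic mapping class group is a known device; see
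\cite{hain-reed,morifuji}. Lemma~\ref{lem:lie} is a standard piece of Lie theory,
and it plays the part that Deligne's theorem plays in \cite{hm}. The splitting
argument in Proposition~\ref{prop:extend} is adapted from \cite[\S4]{hain:comp}.
The proofs of Lemma~\ref{lem:csp} and Proposition~\ref{prop:central} are
essentially those of \cite{hm}. The main new step is the proof of (2).

\section{Pro-$\ell$ Completion and $\ell$-adic Lie Groups}

\subsection{Completion along a subgroup of finite index}
\label{sec:along}

We will often use the right exactness of pro-$\ell$ completion
\cite[\S3.2]{rz}: if $N$ is normal in $X$, then $N^\prol \to X^\prol \to
(X/N)^\prol \to 1$ is exact.

Let $X_0$ be a normal subgroup of finite index in $X$. Define the {\em
completion of $X$ along $X_0$} to be $\widehat X = \varprojlim X/N$, where $N$
runs over the normal subgroups of $X$ that lie in $X_0$ with $\ell$-power index.
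A normal subgroup of $X_0$ of $\ell$-power index has finitely many conjugates in
$X$, and their intersection is such an $N$. So there is an exact sequence
$$
1 \to X_0^\prol \to \widehat X \to X/X_0 \to 1.
$$

\begin{lemma}
\label{lem:relative}
Let $\rho : X \to P$ have dense image, and let $P_0$ be an open normal pro-$\ell$
subgroup of $P$. Then $X^{\prol,\rho}$ is the completion of $X$ along
$X_0=\rho^{-1}(P_0)$. Its subgroup $X_0^\prol$ contains the kernel of
$X^{\prol,\rho} \to P$.
\end{lemma}

\begin{proof}
Let $\phi : X \to Y$ be a lift of $\rho$ to an extension of $P$ by a pro-$\ell$
group. The inverse image of $P_0$ in $Y$ is pro-$\ell$ and contains $\phi(X_0)$,
so $\phi$ has a unique continuous extension to $\widehat X$. In particular $\rho$
extends. As $X/X_0 = P/P_0$, the kernel of $\widehat X \to P$ lies in
$X_0^\prol$ and is therefore pro-$\ell$. Thus $\widehat X$ has the universal
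property.
\end{proof}

\subsection{Nilpotent groups}
\label{sec:nilpotent}

Pro-$\ell$ completion is exact on finitely generated nilpotent groups
\cite[\S7]{warfield}. Since their subgroups are subnormal, it preserves all
injections between them. In particular, an element of infinite order in such a
group $N$ has infinite order in $N^\prol$. If $N$ is torsion free, it embeds in
some group $\UT_c(\Z)$ of upper unitriangular matrices \cite[Ch.~5]{segal}, and
then $N^\prol$ embeds in $\UT_c(\Z)^\prol = \UT_c(\Zl)$.

\subsection{Central subgroups of Lie groups}

We recall the basic facts from \cite[Ch.~9]{ddms} and \cite[Part~II]{serre}.
Within profinite groups, the class of $\ell$-adic Lie groups is closed under
closed subgroups, quotients and extensions, and on this class the Lie algebra
functor is exact. The Lie algebra of the centralizer of an element $x$ is the
fixed space of $\Ad(x)$. Every homomorphism of Lie algebras is the differential
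of a homomorphism defined on an open subgroup.

\begin{lemma}
\label{lem:lie}
Let $C$ be a compact $\ell$-adic Lie group and $Y$ a closed central subgroup,
with Lie algebras $\mathfrak c$ and $\mathfrak y$. If $\mathfrak c/\mathfrak y$
is semisimple, there is a homomorphism $F$ from $C$ to the additive group of
$\mathfrak y$ such that every element of $Y\cap\ker F$ has finite order.
\end{lemma}

\begin{proof}
By Levi's theorem the central ideal $\mathfrak y$ is a direct factor of
$\mathfrak c$. The projection $\mathfrak c \to \mathfrak y$ is the differential
of a homomorphism $f : C_0 \to \mathfrak y$, where $C_0$ is an open normal
subgroup, say of index $d$. The restriction of $f$ to $Y\cap C_0$ has injective
differential, so its kernel is finite. Let $F$ be the composite of $f$ with the
transfer $C \to C_0/[C_0,C_0]$. For central $y$ the transfer formula reads
$F(y) = f(y^d)$, and the lemma follows.
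\end{proof}

\section{Symplectic, Mapping Class and Torelli Groups}
\label{sec:groups}

From now on $g\ge 3$, and we write $S = \Sp_g(\Z)$, $\G = \G_{g,n,\vec r}$ and
$T = T_{g,n,\vec r}$.

\subsection{The symplectic group}

The congruence subgroup property \cite{bms}, together with the surjectivity of
the maps $S \to \Sp_g(\Z/k\Z)$, says that the profinite completion of $S$ is
$\prod_p \Sp_g(\Z_p)$.

\begin{lemma}
\label{lem:csp}
If $\ell$ divides the positive integer $M$, then $S[M]^\prol = \Sp_g(\Zl)[M]$.
\end{lemma}

\begin{proof}
The profinite completion of $S[M]$ is $\prod_p \Sp_g(\Z_p)[M]$. The factor at
$\ell$ is pro-$\ell$. The factor at $p\ne\ell$ is pro-$p$ if $p$ divides $M$, and
is otherwise generated by its root subgroups, which are pro-$p$. In both cases
it has no non-trivial pro-$\ell$ quotient.
\end{proof}

\begin{theorem}[Borel \cite{borel}; see {\cite[Thm.~2]{tshishiku}} for the range
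$g\ge 3$]
\label{thm:borel}
Let $W$ be an irreducible algebraic representation of $\Sp_g$ over $\Q$. Then
$H^1(S;W)=0$. The group $H^2(S;W)$ is zero if $W$ is non-trivial, and
$H^2(S;\Q)\cong\Q$. \qed
\end{theorem}

Fix a central extension $\St$ of $S$ by $\Z$ whose class $e$ spans $H^2(S;\Q)$.

\begin{corollary}
\label{cor:vanish}
If $W$ is a finite dimensional $\Q S$-module whose composition factors are
algebraic, then $H^2(\St;W)=0$.
\end{corollary}

\begin{proof}
We may assume that $W$ is irreducible. In the Gysin sequence
$$
H^0(S;W) \xrightarrow{\ \cup e\ } H^2(S;W) \to H^2(\St;W) \to H^1(S;W)
$$
the first map is onto and the last group is zero.
\end{proof}

\subsection{Closed surfaces}

Let $V$ be the free abelian group $\Lambda^3H/(\omega\wedge H)$, where
$\omega\in\Lambda^2H$ is the symplectic class. The element $-1$ of $S$ acts on it
as $-1$. Recall that $J$ is the subgroup of $\G_g$ generated by the separating
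twists.

\begin{theorem}[Johnson \cite{johnson}]
\label{thm:johnson}
The group $T_g$ is finitely generated. There is a $\G_g$-equivariant isomorphism
$T_g/J\cong V$. The group $J/[T_g,T_g]$ is a finite elementary abelian $2$-group
on which $\G_g[2]$ acts trivially. \qed
\end{theorem}

\begin{theorem}[Harer \cite{harer}; see \cite{ac,looijenga} for small $g$]
\label{thm:harer}
The space $H^2(\G_g;\Q)$ has dimension $1$. \qed
\end{theorem}

Let $\iota\in\G_g$ be a hyperelliptic involution. It maps to $-1\in S$ and
preserves each curve of a chain $a_1,\dots,a_{2g}$, so it commutes with the Dehn
twists $t_1,\dots,t_{2g}$ about these curves. Set
$$
s_h = (t_1t_2\cdots t_{2h})^{4h+2},\qquad 1\le h\le g.
$$
By the chain relation \cite[\S4.4]{fm}, $s_h$ is the twist about the boundary of
a regular neighborhood of $a_1\cup\dots\cup a_{2h}$, a subsurface of genus $h$.
So every separating twist is conjugate to some $s_h$. For $h=g$ the boundary curve
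bounds a disk. Together with the braid relations this gives
\begin{equation}
\label{eq:relations}
t_it_{i+1}t_i = t_{i+1}t_it_{i+1} \quad (1\le i<2g), \qquad
(t_1t_2\cdots t_{2g})^{4g+2} = 1.
\end{equation}

\subsection{Marked points and tangent vectors}

Call a $\G$-module $L$ {\em admissible} if it is a finitely generated abelian
group, $\G[\ell]$ acts on $L/\ell L$ through an $\ell$-group, and the composition
factors of $L\otimes\Q$ are algebraic representations of $\Sp_g$. Quotients,
extensions and tensor products of admissible modules are admissible. (For tensor
products, use that $S$ is Zariski dense in $\Sp_g$.)

\begin{lemma}
\label{lem:admissible}
The group $T$ is finitely generated and $H_1(T;\Z)$ is admissible.
\end{lemma}

\begin{proof}
For $T_g$ this follows from Theorem~\ref{thm:johnson}. One reaches $T$ from $T_g$
by the Birman extensions \cite[\S4.2]{fm}
$$
1 \to \pi_1(\Sigma-\{k\text{ points}\}) \to T_{g,k+1} \to T_{g,k} \to 1
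$$
and then a central extension of $T_{g,n+r}$ by $\Z^r$. Each kernel is finitely
generated, and its abelianization is either a trivial module or an extension of
$H$ by a trivial module. Now use the right exactness of $H_1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Set $M=\lcm(m,\ell)$. Apply Lemma~\ref{lem:relative} with $P_0=\Sp_g(\Zl)[M]$. It
shows that $\G[M]^\prol$ is a subgroup of $\G[m]^{\prol,\rho}$, so that
\begin{equation}
\label{eq:K}
K = \ker\big\{T^\prol \to \G[M]^\prol\big\}.
\end{equation}
It also shows, with Lemma~\ref{lem:csp}, that the surjection
$\G[m]^{\prol,\rho} \to \Sp_g(\Zl)[m]$ has the same kernel as $\G[M]^\prol \to
S[M]^\prol$. By right exactness, the sequence
\begin{equation}
\label{eq:exact}
1 \to K \to T^\prol \to \G[m]^{\prol,\rho} \to \Sp_g(\Zl)[m] \to 1
\end{equation}
is therefore exact. It remains to study the group (\ref{eq:K}).

\subsection{Centrality and the upper bound}

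\begin{proposition}
\label{prop:central}
The group $K$ is central in $T^\prol$.
\end{proposition}

\begin{proof}
As $T$ is finitely generated, $\Aut T^\prol$ is profinite and the kernel of its
action on $H_1(T;\Fl)$ is pro-$\ell$ \cite[Ch.~5]{ddms}. By
Lemma~\ref{lem:admissible}, conjugation maps $\G[M]$ into a pro-$\ell$ subgroup
of $\Aut T^\prol$. So the action of $T^\prol$ on itself by conjugation factors
through $\G[M]^\prol$.
\end{proof}

Set $\Gt = \G\times_S\St$. It is a finitely generated central extension of $\G$
by $\Z$, and it contains $T=T\times 1$ as a normal subgroup with quotient $\St$.

Let $I$ be the augmentation ideal of $\Z T$. For $c\ge1$, consider the finite
dimensional algebra $A = (\Z T/I^c)\otimes\Q$, filtered by the ideals $A_k$
spanned by the $I^k$. The group $\Gt$ acts on $A$ by conjugation, written
$a\mapsto\gamma(a)$. The image $L_k$ of $I^k$ in $A_k/A_{k+1}$ is a quotient of
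$H_1(T;\Z)^{\otimes k}$. It is thus an admissible lattice.

\begin{proposition}
\label{prop:extend}
For every $c$, the action of $T$ on $A\otimes\Ql$ by left multiplication is
induced by a continuous linear action of $\Gt[M]^\prol$.
\end{proposition}

\begin{proof}
Let $U$ be the group $1+A_1$. The semidirect product $U\rtimes\Gt$ acts on $A$ by
$$
(u,\gamma)\cdot a = \gamma(a)u^{-1}.
$$
The elements $(t^{-1},t)$ with $t\in T$ form a subgroup $T'$, and $(t^{-1},t)$
acts as left multiplication by $t$. The subgroup $T'$ is centralized by $U$ and
normalized by $\Gt$. So we have an extension
$$
1 \to U \to (U\rtimes\Gt)/T' \to \St \to 1.
$$
The obstruction to lifting a splitting modulo $1+A_k$ to a splitting modulo
$1+A_{k+1}$ lies in $H^2(\St;A_k/A_{k+1})$, which is zero by
Corollary~\ref{cor:vanish}. Hence the extension splits. The inverse image of a
complement to $U$ is a complement to $U$ in $U\rtimes\Gt$ that contains $T'$.
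Identifying it with $\Gt$, we obtain an action of $\Gt$ on $A$ that extends left
multiplication by $T$. This action preserves the $A_k$ and agrees with
conjugation on each $A_k/A_{k+1}$.

Lift bases of the $L_k$ to a basis of $A$. Then $\Gt$ acts by block triangular
matrices whose diagonal blocks are integral. Dividing the basis vectors of degree
$k$ by $D^k$, where $D$ is a positive integer, leaves the diagonal blocks alone
and multiplies every other non-zero block by a positive power of $D$. As $\Gt$ is
finitely generated, a suitable $D$ makes all the matrices integral. Since the
$L_k$ are admissible, the image of $\Gt[M]$ modulo $\ell$ is then an
$\ell$-group. So $\Gt[M]$ acts through a pro-$\ell$ subgroup of
$\GL_{\dim A}(\Zl)$.
\end{proof}

\begin{corollary}
\label{cor:upper}
If $T$ is $\ell$-regular, then $T^\prol \to \Gt[M]^\prol$ is injective and $K$ is
a quotient of $\Zl$.
\end{corollary}

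\begin{proof}
Let $x$ lie in the kernel of this map, and write $x=\lim x_i$ with $x_i\in T$. By
Proposition~\ref{prop:extend}, $x_i = x_i\cdot 1$ tends to $1$ in $A\otimes\Ql$
for every $c$. Let $N$ be a torsion free nilpotent quotient of $T$, embedded in
$\UT_c(\Z)$. The linear extension of $T\to\UT_c(\Z)$ kills $I^c$, so $x_i$ tends
to $1$ in $\UT_c(\Zl)$. By Section~\ref{sec:nilpotent}, $x$ is trivial in
$N^\prol$. This holds for all $N$, so $\ell$-regularity gives $x=1$.

It follows that $K$ embeds as a closed subgroup of the kernel of $\Gt[M]^\prol
\to \G[M]^\prol$. By right exactness that kernel is a quotient of $\Zl$, and
hence so is $K$.
\end{proof}

\subsection{Separating twists in $G$ and in $\widehat G$}

Let $Z\subset E$ be the images of $J\subset T_g$ in $G=\G_g/[\G_g,J]$. Then $Z$
is central in $G$, $E/Z=V$ and $G/E=S$. The group $E$ is finitely generated and
nilpotent, so $Z$ is finitely generated too.

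\begin{proposition}[Morita]
\label{prop:infinite}
Some separating twist has infinite order in $G$.
\end{proposition}

\begin{proof}
The group $Q=\G_g/J$ is an extension of $S$ by $V$. Since $\iota$ is central
modulo $V$, the map $x\mapsto x\iota x^{-1}\iota^{-1}$ is a crossed homomorphism
$Q\to V$. On $V$ it is multiplication by $2$. It therefore embeds $Q$ in
$V\rtimes S$ with finite index.\footnote{Such an embedding goes back to Morita
\cite{morita:extension} and is used in \cite{hm}. The commutator formula for it
appears in \cite{nowak}.} By transfer, $H^2(V\rtimes S;\Q)$ injects into
$H^2(Q;\Q)$.

The intersection form induces a non-degenerate invariant alternating form on
$\Lambda^3H\otimes\Q$. The space $V\otimes\Q$ is a direct summand of more than
half the dimension, so the restriction $q$ of this form to $V$ is non-zero.
Consider the $2$-cocycle
$$
\big((v,\sigma),(v',\sigma')\big) \mapsto q(v,\sigma v')
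$$
on $V\rtimes S$. Its restriction to the abelian group $V$ is not symmetric, and so
is not a coboundary. On the other hand, the pullback of $e\in H^2(S;\Q)$ is zero
on $V$ and non-zero on $S$. The two classes are thus independent, and
$\dim H^2(Q;\Q)\ge 2$.

The five-term sequence of $1\to J\to\G_g\to Q\to 1$ contains the exact piece
$$
\Hom(Z,\Q) \to H^2(Q;\Q) \to H^2(\G_g;\Q).
$$
By Theorem~\ref{thm:harer}, $\Hom(Z,\Q)\neq0$. Since the separating twists
generate $Z$, one of them has infinite order.
\end{proof}

Let $\widehat G$ be the completion of $G$ along $G[M]$, as defined in
Section~\ref{sec:along}. It contains $G[M]^\prol$, and also the images of $\iota$
and the $t_i$.

\begin{proposition}
\label{prop:finite}
Every separating twist has finite order in $\widehat G$.
\end{proposition}

\begin{proof}
Let $\overline Z\subset\overline E$ be the closures of the images of $Z$ and $E$
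in $\widehat G$. They lie in $G[M]^\prol$, so $\overline Z$ and
$\overline E/\overline Z$ are quotients of $Z\otimes\Zl$ and $V\otimes\Zl$. By
right exactness and Lemma~\ref{lem:csp}, $\widehat G/\overline E$ has
$\Sp_g(\Zl)[M]$ as an open subgroup. Hence $\widehat G$ is an $\ell$-adic Lie
group. Let $\mathfrak z\subset\mathfrak e\subset\mathfrak g$ be the Lie algebras
of $\overline Z\subset\overline E\subset\widehat G$.

The involution $\Ad(\iota)$ acts as $+1$ on $\mathfrak z$, as $-1$ on
$\mathfrak e/\mathfrak z$, and as $+1$ on $\mathfrak g/\mathfrak e =
\mathfrak{sp}_g(\Ql)$. Its fixed space, which is the Lie algebra $\mathfrak c$ of
the centralizer $C$ of $\iota$ in $\widehat G$, is therefore an extension
$$
0 \to \mathfrak z \to \mathfrak c \to \mathfrak{sp}_g(\Ql) \to 0.
$$
Lemma~\ref{lem:lie} gives a homomorphism $F : C\to\mathfrak z$ such that every
element of $\overline Z\cap\ker F$ has finite order.

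The twists $t_i$ lie in $C$. The braid relations in (\ref{eq:relations}) show that
the $F(t_i)$ are all equal, and the last relation then shows that they are zero.
So $F(s_h)=0$ for all $h$. As $s_h$ lies in $\overline Z$, it has finite order,
and so do its conjugates.
\end{proof}

\subsection{The lower bound}

Let $R\subset T$ be the kernel of the surjection $\G\to\G_g\to G$. Then $T/R=E$
and $\G[M]/R=G[M]$, so the rows of the commutative diagram
$$
\xymatrix{
R^\prol \ar[r]\ar@{=}[d] & T^\prol \ar[r]\ar[d] & E^\prol \ar[r]\ar[d] & 1 \\
R^\prol \ar[r] & \G[M]^\prol \ar[r] & G[M]^\prol \ar[r] & 1
}
$$
are exact. By Propositions~\ref{prop:infinite} and~\ref{prop:finite}, some power
$s\in E$ of a separating twist has infinite order in $E$ and is trivial in
$G[M]^\prol$. Since $E$ is finitely generated and nilpotent, $s$ has infinite
order in $E^\prol$.

Lift $s$ to $x\in T$. By the bottom row, some $y\in R^\prol$ has the same image
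in $\G[M]^\prol$ as $x$. The element $xy^{-1}$ of $T^\prol$ then lies in $K$, and
it maps to $s$ in $E^\prol$. It therefore has infinite order, and the closed
subgroup of $K$ that it generates is isomorphic to $\Zl$.

Together with Proposition~\ref{prop:central}, this proves the first assertion of
Theorem~\ref{thm:main}. If $T$ is $\ell$-regular, then by
Corollary~\ref{cor:upper} the infinite group $K$ is a quotient of $\Zl$. Thus
$K\cong\Zl$, and (\ref{eq:exact}) is the required exact sequence. \qed

\begin{thebibliography}{99}

\bibitem{ac}
E.~Arbarello, M.~Cornalba: {\em Divisors in the moduli spaces of curves}, Surveys
in Differential Geometry XIV, International Press, 2009, 1--22.

\bibitem{bms}
H.~Bass, J.~Milnor, J.-P.~Serre: {\em Solution of the congruence subgroup problem
for $\mathrm{SL}_n$ $(n\ge3)$ and $\Sp_{2n}$ $(n\ge2)$}, Publ.\ Math.\ IH\'ES 33
(1967), 59--137.

\bibitem{borel}
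A.~Borel: {\em Stable real cohomology of arithmetic groups}, Ann.\ Sci.\ \'Ecole
Norm.\ Sup.\ 7 (1974), 235--272; Part II in {\em Manifolds and Lie groups},
Progr.\ Math.\ 14, Birkh\"auser, 1981, 21--55.

\bibitem{deligne}
P.~Deligne: {\em Extensions centrales non r\'esiduellement finies de groupes
arithm\'etiques}, C.~R.\ Acad.\ Sci.\ Paris 287 (1978), A203--A208.

\bibitem{ddms}
J.~Dixon, M.~du~Sautoy, A.~Mann, D.~Segal: {\em Analytic pro-$p$ groups}, second
edition, Cambridge University Press, 1999.

\bibitem{fm}
B.~Farb, D.~Margalit: {\em A primer on mapping class groups}, Princeton
University Press, 2012.

\bibitem{hain:comp}
R.~Hain: {\em Completions of mapping class groups and the cycle $C-C^-$},
Contemp.\ Math.\ 150 (1993), 75--105.

\bibitem{hain:torelli}
R.~Hain: {\em Infinitesimal presentations of the Torelli groups}, J.\ Amer.\
Math.\ Soc.\ 10 (1997), 597--651.

\bibitem{hm}
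R.~Hain, M.~Matsumoto: {\em Relative pro-$\ell$ completions of mapping class
groups}, J.\ Algebra 321 (2009), 3335--3374; arXiv:0802.0806.

\bibitem{hain-reed}
R.~Hain, D.~Reed: {\em Geometric proofs of some results of Morita}, J.\ Algebraic
Geom.\ 10 (2001), 199--217.

\bibitem{harer}
J.~Harer: {\em The second homology group of the mapping class group of an
orientable surface}, Invent.\ Math.\ 72 (1983), 221--239.

\bibitem{johnson}
D.~Johnson: {\em The structure of the Torelli group} I, Ann.\ of Math.\ 118
(1983), 423--442; II and III, Topology 24 (1985), 113--126 and 127--144.

\bibitem{looijenga}
E.~Looijenga: {\em Cohomology of $\mathcal M_3$ and $\mathcal M_3^1$}, Contemp.\
Math.\ 150 (1993), 205--228.

\bibitem{morifuji}
T.~Morifuji: {\em On a secondary invariant of the hyperelliptic mapping class
group}, arXiv:0804.0666.

\bibitem{morita:casson}
S.~Morita: {\em Casson's invariant for homology $3$-spheres and characteristic
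classes of surface bundles} I, Topology 28 (1989), 305--323.

\bibitem{morita:extension}
S.~Morita: {\em The extension of Johnson's homomorphism from the Torelli group to
the mapping class group}, Invent.\ Math.\ 111 (1993), 197--224.

\bibitem{morita:defect}
S.~Morita: {\em Casson invariant, signature defect of framed manifolds and the
secondary characteristic classes of surface bundles}, J.\ Differential Geom.\ 47
(1997), 560--599.

\bibitem{nowak}
P.~Nowak: {\em Property $(T)$ and nonlinearity of mapping class group quotients},
preprint, 2026, arXiv:2609.12196.

\bibitem{rz}
L.~Ribes, P.~Zalesskii: {\em Profinite groups}, second edition, Springer, 2010.

\bibitem{segal}
D.~Segal: {\em Polycyclic groups}, Cambridge University Press, 1983.

\bibitem{serre}
J.-P.~Serre: {\em Lie algebras and Lie groups}, Lecture Notes in Math.\ 1500,
Springer, 1992.

\bibitem{tshishiku}
B.~Tshishiku: {\em Borel's stable range for the cohomology of arithmetic groups},
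J.\ Lie Theory 29 (2019), 1093--1102; arXiv:1904.04902.

\bibitem{warfield}
R.~Warfield: {\em Nilpotent groups}, Lecture Notes in Math.\ 513, Springer, 1976.

\end{thebibliography}

\end{document}
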